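# Compact generation of Gorenstein projective modules and Gorenstein formal fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-W. Chen proved that the stable category of Gorenstein projective modules over a Gorenstein ring is compactly generated, and described its compact objects. We determine exactly which commutative noetherian rings $R$ have the property that compact generation holds for all module-finite $R$-algebras, and we describe the compact objects. These rings include all quasi-excellent rings, with no assumption on Krull dimension or dualizing complexes. We also obtain a one-dimensional Cohen–Macaulay local ring for which compact generation fails.

## 1. Introduction

Let $\underline{\mathrm{GProj}}\,\Lambda$ be the stable category of all Gorenstein projective left $\Lambda$-modules. Chen [C, Theorem 4.1] proved that it is compactly generated when $\Lambda$ is Iwanaga–Gorenstein. Its compact objects are then, up to summands, the finitely generated Gorenstein projective modules, which form the singularity category.

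The best results I know in this direction are the following.

* Beligiannis [B, Theorem 6.6] proved compact generation for Artin algebras.
* Iyengar and Krause [IK, Theorems 5.3 and 5.12] proved it for rings with a dualizing complex $D$. They described the compact objects by the quotient of the bounded derived category by $\mathrm{thick}(\Lambda\oplus D)$. Murfet and Salarian [MS] removed the dualizing complex from several related theorems, but retained it in this one.
* Liang and Wang [LW] proved it for coherent rings of finite Gorenstein global dimension.

We give a necessary and sufficient condition. Say that a commutative noetherian ring $R$ satisfies **(G)** if, for every prime $\mathfrak p$,

1. the formal fibre $\widehat{R_\mathfrak q}\otimes_R k(\mathfrak p)$ is Gorenstein for every prime $\mathfrak q\supseteq\mathfrak p$, and
2. $(R/\mathfrak p)_f$ is Gorenstein for some $f\notin\mathfrak p$.

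Every quasi-excellent ring satisfies (G), as does every ring with a dualizing complex. There are two-dimensional excellent local rings without a dualizing complex; see [L].

For a module-finite $R$-algebra $\Lambda$, call $V\in D^b(\mathrm{mod}\,\Lambda^{op})$ *coperfect* if $V_\mathfrak p$ has finite injective dimension over $\Lambda_\mathfrak p$ for every prime $\mathfrak p$ of $R$.

**Theorem A.** *For a commutative noetherian ring $R$, the following are equivalent.*

* (a) *$R$ satisfies* (G).
* (b) *There is a coperfect $W\in D^b(\mathrm{mod}\,R)$ with $\operatorname{Supp}W=\operatorname{Spec}R$.*
* (c) *$\underline{\mathrm{GProj}}\,\Lambda$ is compactly generated for every module-finite $R$-algebra $\Lambda$.*
* (d) *$\underline{\mathrm{GProj}}\,\Lambda$ is compactly generated for the single algebra $\Lambda=R[x,y,z]/(x^2,xy,y^2,z^2)$.*
* (e) *Over every module-finite $R$-algebra, products of Gorenstein flat modules are Gorenstein flat.*

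*Suppose these conditions hold. Let $\Lambda$ be a module-finite $R$-algebra and put $W_\Lambda=\mathrm{RHom}_R(\Lambda,W)$. Then there is a fully faithful triangle functor*
$$\big(D^b(\mathrm{mod}\,\Lambda^{op})/\mathrm{thick}(\Lambda\oplus W_\Lambda)\big)^{op}\longrightarrow(\underline{\mathrm{GProj}}\,\Lambda)^c,$$
*and every compact object is a summand of an object in its image. The denominator is the thick subcategory generated by $\Lambda$ and all coperfect complexes.*

When $\Lambda$ is Iwanaga–Gorenstein, the denominator consists of the perfect complexes, and the quotient is a singularity category, as in [C].

**Corollary.**

1. *$\underline{\mathrm{GProj}}\,\Lambda$ is compactly generated for every algebra $\Lambda$ that is module-finite over a quasi-excellent ring.*
2. *There is a one-dimensional Cohen–Macaulay local ring for which it is not compactly generated.*
3. *There is a commutative noetherian ring for which compact generation fails, although it holds for the localization at every prime.*

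The necessity of (G) rests on a theorem about arbitrary coherent rings. A complex $X$ of flat $A$-modules is *F-totally acyclic* if it is acyclic and $E\otimes_AX$ is acyclic for every injective right module $E$. The cycles of such complexes are the Gorenstein flat modules. Let $\mathcal F(A)$ be the class of these complexes, and let $\mathcal T(A)\subseteq K(\mathrm{Proj}\,A)$ be the localizing subcategory of those with projective terms. For Iwanaga–Gorenstein rings and for module-finite algebras, $\mathcal T(A)\simeq\underline{\mathrm{GProj}}\,A$; see (F1) below.

**Theorem B.** *For a right coherent ring $A$, the following are equivalent.*

* (i) *Products of Gorenstein flat $A$-modules are Gorenstein flat.*
* (ii) *$\mathcal T(A[z]/(z^2))$ is compactly generated.*

*These conditions imply that $\mathcal T(A)$ is compactly generated.*

Over an Iwanaga–Gorenstein ring every acyclic complex of flat modules is F-totally acyclic, so (i) holds. Thus Theorem B also covers those of Chen's rings that are not finite over their centres.

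For commutative rings, deciding when (i) holds is part of [CFH, Problem 4.12]. In the noetherian case it was known with a dualizing complex, or when all localizations at non-maximal primes are Gorenstein [CFH, Theorem 4.13]. Dai and Hu [DH] gave a non-noetherian counterexample. Hua, Li and Zhang [HLZ1] gave noetherian counterexamples to the related statement about sums of Gorenstein injective modules.

To my knowledge, Theorems A and B and the Corollary are new. Section 7 adds a short complement to Chen's other main result, [C, Theorem 2.1]: its sufficient condition is also necessary.

## 2. Tools

Complexes are indexed cohomologically, and $\mathrm{mod}$ denotes finitely presented modules. We use the following known facts.

**(F1)** For any ring $A$, taking zeroth cycles is a triangle equivalence from the homotopy category of totally acyclic complexes of projectives to $\underline{\mathrm{GProj}}\,A$ (dual of [K2, Proposition 7.2]).

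If $A$ is module-finite over a commutative noetherian ring, a complex of projectives is totally acyclic if and only if it is F-totally acyclic. This is the main theorem of [HLZ2]. For commutative $A$ of finite Krull dimension, which suffices for our counterexamples, it is [MS, Lemma 4.20]. Over an Iwanaga–Gorenstein ring both conditions just mean acyclic.

**(F2)** If $X$ is a complex of flat modules, then $-\otimes_AX$ takes bounded acyclic complexes to acyclic complexes. Hence $N\otimes_AX$ is well defined in the derived category for $N\in D^b(\mathrm{Mod}\,A^{op})$. *We always compute it using a bounded representative of $N$.*

**(F3)** ([J]; [N2, §7].) Let $A$ be right coherent. For $N\in D^b(\mathrm{mod}\,A^{op})$, let $N^*$ be the $A$-dual of a bounded above resolution $pN$ by finitely generated projectives. Then $K(\mathrm{Proj}\,A)$ is compactly generated, and $N\mapsto N^*$ is an equivalence $D^b(\mathrm{mod}\,A^{op})^{op}\simeq K(\mathrm{Proj}\,A)^c$. For every complex $Y$ of flat modules there is a natural isomorphism
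$$\mathrm{Hom}_{K(A)}(N^*,Y)\cong H^0(N\otimes_AY).$$
Indeed, $\mathrm{Hom}_A(N^*,Y)$ is the product totalization of $pN\otimes Y$, and the product totalization of $L\otimes Y$ is acyclic when $L$ is bounded above and acyclic.

**(F4)** ([N2, §8].) Every complex $Y$ of flat modules admits a map $qY\to Y$ from a complex of projectives, with pure acyclic cone. Every map from a complex of projectives to $Y$ factors through it up to homotopy. In particular, $Y\in\mathcal F(A)$ implies $qY\in\mathcal T(A)$.

**(F5)** ((F3) and the localization theorem [N1, Theorem 2.1].) Let $A$ be right coherent and $V\in D^b(\mathrm{mod}\,A^{op})$. Put
$$K_V=\{X\in K(\mathrm{Proj}\,A): V\otimes_AX\text{ is acyclic}\}.$$
Then $K_V$ is compactly generated, and its inclusion has a left adjoint $\ell$. The assignment $N\mapsto \ell(N^*)$ induces a fully faithful functor
$$(D^b(\mathrm{mod}\,A^{op})/\mathrm{thick}\,V)^{op}\to K_V^c,$$
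which is dense up to summands.

Consequently, let $u$ be a morphism in $D^b(\mathrm{mod}\,A^{op})$ with $H(u\otimes X)=0$ for all $X\in K_V$. Then $\ell(u^*)=0$ by Yoneda's lemma, so *$u$ factors through an object of $\mathrm{thick}\,V$.*

**(F6)** ([K1, §2].) Let $H$ be a coproduct-preserving homological functor from a compactly generated triangulated category to abelian groups. Every element of $H(Y)$ lies in the image of $H(X)\to H(Y)$ for some map $X\to Y$ with $X$ compact.

## 3. Proof of Theorem B

Products of flat $A$-modules are flat, because $A$ is right coherent.

*Condition* (i) *is equivalent to closure of $\mathcal F(A)$ under products.* One direction follows by taking cycles. Conversely, under (i), a product of complexes in $\mathcal F(A)$ is an acyclic complex of flat modules whose cycles $Z$ are Gorenstein flat. Since $\mathrm{Tor}_1^A(E,Z)=0$ for injective $E$, the product lies in $\mathcal F(A)$.

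Put $D=\mathbb Z[z]/(z^2)$ and $A'=D\otimes_\mathbb ZA$. This ring is right coherent. Its injective right modules are the summands of the modules $\mathrm{Hom}_A(A',E)\cong E\otimes_AA'$, with $E$ injective over $A$. Hence, for a complex $X$ of flat $A'$-modules,
$$X\in\mathcal F(A')\iff X\in\mathcal F(A)\text{ after restriction of scalars.}\tag{1}$$

### (i) implies compact generation

By (1), condition (i) passes from $A$ to $A'$. It therefore suffices to show that (i) makes $\mathcal T(A)$ compactly generated. We use the preenvelope argument of Rada and Saorín [RS].

Let $Y\in\mathcal F(A)$, and let $Y'\subseteq Y$ be a pure subobject in the category of complexes. Then the character complex $Y'^+=\mathrm{Hom}_{\mathbb Z}(Y',\mathbb Q/\mathbb Z)$ is a summand of $Y^+$. So $Y'$ has flat terms, and $(N\otimes Y')^+=\mathrm{Hom}(N,Y'^+)$ is acyclic whenever $N\otimes Y$ is. Thus $Y'\in\mathcal F(A)$.

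Fix $X\in K(\mathrm{Proj}\,A)$ and an infinite cardinal $\kappa\geq|A|+|X|$. Every chain map from $X$ to a complex in $\mathcal F(A)$ lands in a pure subcomplex of cardinality at most $\kappa$. Let $X\to Y_0$ be the product of a representative set of maps to complexes in $\mathcal F(A)$ of that size. By (i), $Y_0\in\mathcal F(A)$. Lift this map to $X\to qY_0$. Every morphism from $X$ to an object of $\mathcal T(A)$ factors through the lift. So $\mathcal T(A)$ is preenveloping.

The inclusion of a preenveloping thick subcategory into a triangulated category with split idempotents has a left adjoint (dual of [N3, Proposition 1.4]). Here the inclusion preserves coproducts. Its left adjoint therefore takes compact generators of $K(\mathrm{Proj}\,A)$ to compact generators of $\mathcal T(A)$.

### (ii) implies (i)

Let $C$ be the complex
$$\cdots\xrightarrow{z}D\xrightarrow{z}D\xrightarrow{z}\cdots.$$
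For an interval $I\subseteq\mathbb Z$, let $C^I$ be its brutal truncation to degrees in $I$. Over $\mathbb Z$, the complex $C$ is contractible, and each $C^I$ is homotopy equivalent to a sum of at most two shifts of $\mathbb Z$. By (1), for $M\in K(\mathrm{Proj}\,A)$ we have
$$C\otimes_\mathbb ZM\in\mathcal T(A')\ \text{ always},\qquad C^I\otimes_\mathbb ZM\in\mathcal T(A')\ \text{ if }M\in\mathcal T(A).$$

Write $\overline X=X/zX$. Then $\overline{C^I\otimes M}=\bigoplus_{j\in I}M[-j]$. When $0\in I$, let $\pi$ denote the projection onto the summand $M$.

**Step 1: a compact approximation.** Fix a compact object $P\in K(\mathrm{Proj}\,A)$. The functor $X\mapsto\mathrm{Hom}_{K(A)}(P,\overline X)$ on $\mathcal T(A')$ is homological and preserves coproducts. Apply (F6) to the inclusion $P\to\overline{C\otimes P}$ of the summand $j=0$. We obtain a compact object $X$ of $\mathcal T(A')$ and morphisms
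$$g:X\to C\otimes P,\qquad f:P\to\overline X,\qquad\text{with }\ \pi\,\overline g\,f=\mathrm{id}_P.$$

**Step 2: a uniform bound.** *There is $n\geq1$ such that, for every $\varphi:P\to M$ with $M\in\mathcal T(A)$, the composite*
$$X\xrightarrow{g}C\otimes P\xrightarrow{\mathrm{pr}\otimes\varphi}C^{\leq-n}\otimes M$$
*is null-homotopic.*

Otherwise choose a counterexample $\varphi_n:P\to M_n$ for every $n$. Each element of $C\otimes P$ is killed by almost all the chain maps $\mathrm{pr}\otimes\varphi_n$. They therefore define a chain map
$$C\otimes P\to\bigoplus_n C^{\leq-n}\otimes M_n.$$
The target is a coproduct in $\mathcal T(A')$. Since $X$ is compact there, almost all components of the composite with $g$ vanish. This is a contradiction.

**Step 3: a preenvelope.** *There is a morphism $e:P\to G$, with $G\in\mathcal T(A)$, through which every morphism from $P$ to an object of $\mathcal T(A)$ factors.*

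Put $C'=C^{[1-n,0]}$ and $C'^\vee=\mathrm{Hom}_\mathbb Z(C',\mathbb Z)$. The functor $C'\otimes_\mathbb Z-\cong\mathrm{Hom}_\mathbb Z(C'^\vee,-)$, from $A$-complexes to $A'$-complexes, has left adjoint $C'^\vee\otimes_D-$. Set $G=C'^\vee\otimes_DX$, and let $\eta:X\to C'\otimes G$ be the unit.

The complex $C'^\vee$ is a bounded complex of finite free $D$-modules. So $G$ is a finite iterated extension of shifts of $X$, regarded over $A$. By (1), $G\in\mathcal T(A)$. Define $e=\pi\,\overline\eta\,f$.

Let $\varphi:P\to M$ with $M\in\mathcal T(A)$. The sequence $0\to C'\to C^{\leq0}\to C^{\leq-n}\to0$ is degreewise split. By Step 2, the map $(\mathrm{pr}\otimes\varphi)g:X\to C^{\leq0}\otimes M$ lifts to a map $h:X\to C'\otimes M$. By adjunction, $h=(C'\otimes h')\eta$ for some $h':G\to M$. Then
$$\varphi=\varphi\,\pi\,\overline g\,f=\pi\,\overline h\,f=h'e.$$

**Step 4: products.** Let $Y=\prod_iY_i$ with $Y_i\in\mathcal F(A)$. It is an acyclic complex of flat modules. Let $E$ be an injective right module and $\xi\in H^0(E\otimes Y)$.

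Since $E$ is a filtered colimit of finitely presented modules, $\xi$ comes from
$$H^0(N\otimes Y)=\prod_i\mathrm{Hom}_{K(A)}(N^*,Y_i)$$
for some map $N\to E$ with $N$ finitely presented. Apply Step 3 to $P=N^*$. Each component $N^*\to Y_i$ lifts to $qY_i\in\mathcal T(A)$, so it factors through $e$. We obtain a map $G\to Y$ such that $\xi$ lies in the image of
$$H^0(N\otimes G)\to H^0(E\otimes G)\to H^0(E\otimes Y).$$
The middle group is zero, so $\xi=0$. Shifting handles the other degrees. Hence $Y\in\mathcal F(A)$. ∎

## 4. A substitute for the dualizing complex

In Sections 4–6, $R$ is commutative noetherian, and $K(I)$ is the Koszul complex on a finite generating set of an ideal $I$. For $M\in D^b(\mathrm{mod}\,R)$ put
$$\mathrm{FID}(M)=\{\mathfrak p:\mathrm{id}_{R_\mathfrak p}M_\mathfrak p<\infty\}.$$
This set is stable under generization. A prime $\mathfrak p$ belongs to it exactly when $\mathrm{RHom}_{R_\mathfrak p}(k(\mathfrak p),M_\mathfrak p)$ has bounded cohomology.

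The next two lemmas are versions for complexes of results of Takahashi [T] and Kimura [Ki].

**Lemma 4.1.** *Let $\mathfrak p\in\mathrm{FID}(M)$. For some $f\notin\mathfrak p$, the complex $\mathrm{RHom}_R(R/\mathfrak p,M)_f$ is isomorphic, in $D((R/\mathfrak p)_f)$, to a finite sum of shifts of $(R/\mathfrak p)_f$. The sum is nonzero if $M_\mathfrak p\neq0$.*

*Proof.* Let $K=K(\mathfrak p)$, on $r$ generators, and put $H_j=H^{-j}(K)$. Choose $s$ such that $\mathrm{Ext}^i(K,M)=0$ and $\mathrm{Ext}^i(R/\mathfrak p,M)_\mathfrak p=0$ for all $i\geq s$.

After inverting an element outside $\mathfrak p$, we may assume that all $H_j$, and all $\mathrm{Ext}^i(R/\mathfrak p,M)$ with $i\leq s+r$, are free over $R/\mathfrak p$. In particular, the latter vanish for $s\leq i\leq s+r$.

Let $i>s+r$. The triangle $\tau^{<0}K\to K\to R/\mathfrak p$ shows that $\mathrm{Ext}^i(R/\mathfrak p,M)$ is a quotient of $\mathrm{Ext}^{i-1}(\tau^{<0}K,M)$. This group is filtered by subquotients of the groups $\mathrm{Ext}^{i-1-j}(H_j,M)$ with $1\leq j\leq r$. These vanish by induction on $i$.

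Thus $\mathrm{RHom}(R/\mathfrak p,M)$ has bounded free cohomology, so it is the sum of its shifted cohomology modules. The last assertion holds because a nonzero $M_\mathfrak p$ has finite depth. ∎

**Lemma 4.2.**

1. *If $W$ is coperfect, then $\mathrm{RHom}_R(N,W)$ has bounded cohomology for every finitely generated module $N$.*
2. *If $R$ satisfies* (G), *then $\mathrm{FID}(M)$ is open for every $M\in D^b(\mathrm{mod}\,R)$.*

*Proof.* (1) By prime filtrations and noetherian induction, we may assume that $N=R/\mathfrak p$ and that the claim holds for $R/(\mathfrak p,f)$ whenever $f\notin\mathfrak p$. Take $f$ from Lemma 4.1. It acts bijectively on $\mathrm{Ext}^i(R/\mathfrak p,W)$ for $i\gg0$. These modules therefore equal their localizations at $f$, which vanish for $i\gg0$.

(2) Let $\mathfrak p\in\mathrm{FID}(M)$. Choose $f$ as in Lemma 4.1 such that $(R/\mathfrak p)_f$ is also Gorenstein. For $\mathfrak q\in V(\mathfrak p)\setminus V(f)$, the complex
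$$\mathrm{RHom}_{R_\mathfrak q}(k(\mathfrak q),M_\mathfrak q)\cong\mathrm{RHom}_{(R/\mathfrak p)_\mathfrak q}\big(k(\mathfrak q),\mathrm{RHom}_R(R/\mathfrak p,M)_\mathfrak q\big)$$
is bounded. So $\mathrm{FID}(M)$ contains a nonempty open subset of $V(\mathfrak p)$. Being stable under generization, it is open by the topological Nagata criterion [M, Theorem 24.2]. ∎

**Lemma 4.3.** *Let $(S,\mathfrak m)$ be a noetherian local ring such that $S\to\widehat S$ has Gorenstein fibres. Suppose $M\in D^b(\mathrm{mod}\,S)$ has finite injective dimension at every non-maximal prime. Then there is a morphism $L\to M\oplus M[-1]$ in $D^b(\mathrm{mod}\,S)$ such that $H(L)$ has finite length and the cone has finite injective dimension.*

*Proof.* Finiteness of injective dimension ascends along flat local maps with Gorenstein closed fibre. This follows from the residue field criterion above, by adjunction and flat base change. Hence $\widehat M=\widehat S\otimes_SM$ has finite injective dimension at every point of the punctured spectrum $U$ of $\widehat S$.

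Let $\omega$ be a dualizing complex of $\widehat S$, and put $(-)^\dagger=\mathrm{RHom}(-,\omega)$. At each prime this duality interchanges finite injective dimension and finite projective dimension. So $N=\widehat M^\dagger\oplus\widehat M^\dagger[1]$ is perfect on $U$, and its class in $K_0(U)$ is zero. By Thomason's extension theorem [TT, 5.2.2], $N|_U\cong P|_U$ for some perfect $\widehat S$-complex $P$.

Let $x_1,\dots,x_r$ generate $\mathfrak m$, and let $I_n$ be the fibre of $\widehat S\to K(x_1^n,\dots,x_r^n)$. It is perfect and restricts to $\mathcal O_U$. The Koszul description of local cohomology gives
$$\mathrm{Hom}_{D(U)}(P|_U,N|_U)=\varinjlim_n\mathrm{Hom}_{D(\widehat S)}(I_n\otimes P,N).$$
Hence there is a morphism $P'\to N$, with $P'$ perfect, that is an isomorphism on $U$. Dualizing gives a triangle
$$L\to\widehat M\oplus\widehat M[-1]\to P'^\dagger\to L[1],$$
where $H(L)$ has finite length and $P'^\dagger$ has finite injective dimension.

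Regard $L$ as an $S$-complex. Then $\widehat S\otimes_SL\cong L$. Also $\mathrm{Hom}_{D(S)}(L,M[i])\cong\mathrm{Hom}_{D(S)}(L,\widehat M[i])$, because $M\to\widehat M$ induces an isomorphism on local cohomology. So the first map of the triangle is the base change of a map over $S$. Its cone has finite injective dimension, since its completion does. ∎

**Proposition 4.4.** *If $R$ satisfies* (G), *it has a coperfect complex with full support.*

*Proof.* Let $\mathcal M$ be the class of $M\in D^b(\mathrm{mod}\,R)$ that are nonzero and of finite injective dimension at every minimal prime. Every such $M$ has full support.

This class is nonempty. For each minimal prime $\mathfrak p$, choose a finitely generated $R$-submodule of the injective hull $E(R/\mathfrak p)$ that generates it over $R_\mathfrak p$. The direct sum of these modules lies in $\mathcal M$.

Choose $M\in\mathcal M$ with the open set $\mathrm{FID}(M)$ maximal. Suppose its complement is nonempty, and let $\mathfrak q$ be a generic point of the complement. Then $\mathfrak q$ is not a minimal prime, and $V(\mathfrak q)\cap\mathrm{FID}(M)=\emptyset$.

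Lemma 4.3 over $R_\mathfrak q$ gives a map $L\to(M\oplus M[-1])_\mathfrak q$. We can represent $L$ by a bounded complex of finite length $R_\mathfrak q$-modules. Hence $L\cong L'_\mathfrak q$ for some $L'\in D^b(\mathrm{mod}\,R)$ supported in $V(\mathfrak q)$. After multiplication by a unit of $R_\mathfrak q$, the map extends to $L'\to M\oplus M[-1]$.

Its cone $M'$ agrees with $M\oplus M[-1]$ outside $V(\mathfrak q)$. Thus $M'\in\mathcal M$ and $\mathrm{FID}(M')\supseteq\mathrm{FID}(M)\cup\{\mathfrak q\}$. This contradicts maximality. ∎

## 5. Testing total acyclicity with one complex

Let $W\in D^b(\mathrm{mod}\,R)$ be coperfect with full support, and let $\Lambda$ be a module-finite $R$-algebra. By Lemma 4.2(1), $W_\Lambda$ lies in $D^b(\mathrm{mod}\,\Lambda^{op})$. It is coperfect, because $\mathrm{Hom}_{R_\mathfrak p}(\Lambda_\mathfrak p,-)$ preserves injectives. The next result shows that it can play the role of the dualizing complex in [IK].

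**Proposition 5.1.** *For a complex $X$ of flat $\Lambda$-modules, the following are equivalent.*

1. *$E\otimes_\Lambda X$ is acyclic for every injective right $\Lambda$-module $E$.*
2. *$V\otimes_\Lambda X$ is acyclic for every coperfect $V$.*
3. *$W_\Lambda\otimes_\Lambda X$ is acyclic.*

*Proof.* (1)⇒(2). Each $V_\mathfrak p$ is represented by a bounded complex of injective $\Lambda_\mathfrak p$-modules, and these are injective over $\Lambda$. So $(V\otimes X)_\mathfrak p$ is acyclic for every $\mathfrak p$.

(2)⇒(3) is immediate.

(3)⇒(1). Every injective right $\Lambda$-module is a summand of a sum of modules $\mathrm{Hom}_R(\Lambda,E(R/\mathfrak p))$. Fix $\mathfrak p$, and put $E=E(R/\mathfrak p)$ and $S=\widehat{R_\mathfrak p}=\mathrm{End}_R(E)$. We must show that
$$Y=\mathrm{Hom}_R(\Lambda,E)\otimes_\Lambda X$$
is acyclic.

Let $I$ be the minimal injective resolution of $W_\mathfrak p$. Its torsion subcomplex $\Gamma_\mathfrak pI$ is a bounded complex of finite sums of copies of $E$. Hence $\Gamma_\mathfrak pI=P\otimes_SE$ for a bounded complex $P$ of finite free $S$-modules. Since $W_\mathfrak p\neq0$, its local cohomology is nonzero, so $P$ is not acyclic.

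Let $\check C$ be the extended Čech complex of $R_\mathfrak p$ on generators of $\mathfrak p$. It is a bounded complex of flat $R$-modules, and $\check C\otimes I$ is homotopy equivalent to $\Gamma_\mathfrak pI$. In $D^b(\mathrm{Mod}\,\Lambda^{op})$ we therefore have
$$\check C\otimes_RW_\Lambda\cong\mathrm{Hom}_R(\Lambda,\check C\otimes I)\cong P\otimes_S\mathrm{Hom}_R(\Lambda,E).$$
By (3) and (F2), $P\otimes_SY$ is acyclic.

Let $k$ be the residue field of $S$. Since $k\otimes_SP$ is not acyclic, the Künneth formula gives $k\otimes^L_SY=0$. The Koszul complex of the maximal ideal of $S$ lies in $\mathrm{thick}(k)$, so its tensor product with $Y$ is acyclic. As $Y$ consists of $\mathfrak p$-power torsion modules, $Y$ is acyclic. ∎

## 6. Necessity of (G), and proof of Theorem A

Let $\mathcal E(R)$ be the class of complexes $Y$ of flat $R$-modules such that $E\otimes_RY$ is acyclic for every injective $E$. *We do not require $Y$ itself to be acyclic.*

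**Lemma 6.1.** *Put $\Gamma=R[x,y]/(x,y)^2$. If $\mathcal F(\Gamma)$ is closed under products, so is $\mathcal E(R)$.*

*Proof.* Let $B=\mathbb Z[x,y]/(x,y)^2$ and $B^\vee=\mathrm{Hom}_\mathbb Z(B,\mathbb Z)$, with dual basis $1^*,x^*,y^*$. For a complex $X$ of flat $\Gamma$-modules, $B^\vee\otimes_BX$ is a complex of flat $R$-modules, and
$$\mathrm{Hom}_R(\Gamma,E)\otimes_\Gamma X\cong E\otimes_R(B^\vee\otimes_BX).$$
Hence
$$X\in\mathcal F(\Gamma)\iff X\text{ is acyclic and }B^\vee\otimes_BX\in\mathcal E(R).\tag{2}$$

Let $U$ be the complex having in each degree the free $B$-module on $e_0,e_1,\dots$, with
$$de_{2n}=xe_n,\qquad de_{2n+1}=ye_n.$$
(This complex is also used in [DH].) It is contractible over $\mathbb Z$.

Put $V=B^\vee\otimes_BU$, a complex of free abelian groups. The element $y^*\otimes e_0$ is a cycle, and all boundaries lie in the span of the elements $1^*\otimes e_n$. So $\mathbb Z$, placed in degree zero, is a direct summand of the complex $V$.

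Let $Y_i\in\mathcal E(R)$. Tensoring with a complex of free abelian groups preserves acyclicity, so $Y_i\otimes_\mathbb ZV\in\mathcal E(R)$. By (2), $Y_i\otimes_\mathbb ZU\in\mathcal F(\Gamma)$. By hypothesis their product also lies in $\mathcal F(\Gamma)$.

Since $B^\vee$ is finitely presented over $B$, (2) now gives $\prod_i(Y_i\otimes V)\in\mathcal E(R)$. The complex $\prod_iY_i$ is a summand of this product. ∎

**Proposition 6.2.** *If $\mathcal E(R)$ is closed under products, then $R$ satisfies* (G).

*Proof.* Fix a prime $\mathfrak p$. The complex $K(\mathfrak p)\otimes E(R/\mathfrak p)$ is a bounded complex of injectives. By Matlis duality its cohomology is nonzero and of finite length over $R_\mathfrak p$. Choose $M\in D^b(\mathrm{mod}\,R)$ with $M_\mathfrak p$ isomorphic to it. Then $H(M\otimes Y)_\mathfrak p=0$ for every $Y\in\mathcal E(R)$.

**Step 1.** *A single element $a\notin\mathfrak p$ annihilates $H(M\otimes Y)$ for all $Y\in\mathcal E(R)$.*

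Otherwise, for every $a\notin\mathfrak p$ choose $Y_a\in\mathcal E(R)$ and, after shifting, a class $\xi_a\in H^0(M\otimes Y_a)$ with $a\xi_a\neq0$. Then $(\xi_a)_a\in H^0(M\otimes\prod_aY_a)$ survives localization at $\mathfrak p$. This contradicts $\prod_aY_a\in\mathcal E(R)$.

Now fix $\mathfrak q\supseteq\mathfrak p$. Let $S=\widehat{R_\mathfrak q}$, with maximal ideal $\mathfrak n$ and dualizing complex $\omega$. Put $M_S=S\otimes_RM$.

**Step 2.** *Let $K$ be the Koszul complex of an $\mathfrak n$-primary ideal of $S$. For every $S$-module $T$, the element $a$ annihilates $\mathrm{Ext}^i_S(T,M_S\otimes K)$ for $i\gg0$.*

Let $Y\in K(\mathrm{Proj}\,S)$ with $\omega\otimes_SY$ acyclic. We check that $K\otimes_SY\in\mathcal E(R)$ by tensoring with each $E(R/\mathfrak r)$.

* If $\mathfrak r\not\subseteq\mathfrak q$, then $E(R/\mathfrak r)\otimes_RS=0$.
* If $\mathfrak r\subsetneq\mathfrak q$, some element of $\mathfrak q$ acts invertibly on $E(R/\mathfrak r)$, while a power of it is null-homotopic on $K$. So $E(R/\mathfrak r)\otimes_RK$ is contractible.
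* If $\mathfrak r=\mathfrak q$, then $E(R/\mathfrak q)\otimes_RS$ is injective over $S$. Apply Proposition 5.1 to the ring $S$ and $W=\omega$.

By Step 1, $a$ annihilates $H((M_S\otimes K)\otimes_SY)$ for all such $Y$. By (F5), multiplication by $a$ on $M_S\otimes K$ factors through an object of $\mathrm{thick}(\omega)$. That object has finite injective dimension, which proves the claim.

**Step 3.** *Every prime $\mathfrak P$ of $S$ with $a\notin\mathfrak P$ lies in $\mathrm{FID}(M_S)$.*

We may assume that $\mathfrak P$ is maximal among the primes not containing $a$. Consider the finitely generated modules
$$H_i=\mathrm{Ext}^i_S(S/\mathfrak P,\,M_S\otimes K(\mathfrak P)).$$

If $a$ is a unit of $S$, then $\mathfrak P=\mathfrak n$, and Step 2 gives $H_i=0$ for $i\gg0$.

Suppose $a\in\mathfrak n$. Since $(S/\mathfrak P)_a$ is a field, $\dim S/\mathfrak P=1$, so $\mathfrak P+a^2S$ is $\mathfrak n$-primary. Apply Step 2 to $K=K(\mathfrak P)\otimes K(a^2)$. The module $H_i/a^2H_i$ embeds in $\mathrm{Ext}^i_S(S/\mathfrak P,M_S\otimes K)$. Hence $aH_i=a^2H_i$ for $i\gg0$, and Nakayama's lemma gives $aH_i=0$.

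In both cases $(H_i)_\mathfrak P=0$ for $i\gg0$. The complex $\mathrm{RHom}_S(S/\mathfrak P,M_S)$ is represented by a complex of $S/\mathfrak P$-modules, so it is a summand of its tensor product with $K(\mathfrak P)$. Thus $\mathrm{Ext}^i_S(S/\mathfrak P,M_S)$ is a summand of $H_i$. The claim follows from the residue field criterion.

**Step 4.** Choose $f\notin\mathfrak p$ for $M$ as in Lemma 4.1. Neither $a$ nor $f$ depends on $\mathfrak q$. Let $\mathfrak P\supseteq\mathfrak pS$ be a prime with $af\notin\mathfrak P$.

By Step 3, the complex $\mathrm{RHom}_S(S/\mathfrak pS,M_S)_\mathfrak P$ has finite injective dimension over $(S/\mathfrak pS)_\mathfrak P$. By Lemma 4.1 and flat base change, it is a nonzero finite sum of shifts of that ring. Hence $(S/\mathfrak pS)_{af}$ is Gorenstein.

The formal fibre $S\otimes_Rk(\mathfrak p)$ is a localization of this ring, so it is Gorenstein. If $af\notin\mathfrak q$, the ring $S/\mathfrak pS$ itself is Gorenstein, and it is the completion of $(R/\mathfrak p)_\mathfrak q$. Therefore $(R/\mathfrak p)_{af}$ is Gorenstein. ∎

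**Proof of Theorem A.** The implication (a)⇒(b) is Proposition 4.4.

Assume (b), and put $V=\Lambda\oplus W_\Lambda$. By Proposition 5.1, a complex $X$ of flat $\Lambda$-modules lies in $\mathcal F(\Lambda)$ exactly when $V\otimes_\Lambda X$ is acyclic. The functor $V\otimes_\Lambda-$ commutes with products, which gives (e).

By (F1) we also have $\underline{\mathrm{GProj}}\,\Lambda\simeq\mathcal T(\Lambda)=K_V$. Thus (F5) gives (c) and the description of the compact objects. By Proposition 5.1 and (F5), the identity of any coperfect complex factors through $\mathrm{thick}\,V$. So every coperfect complex lies in $\mathrm{thick}\,V$.

Clearly (c)⇒(d). The algebra in (d) is $\Gamma[z]/(z^2)$, with $\Gamma$ as in Lemma 6.1. By (F1) and Theorem B, (d) implies that $\mathcal F(\Gamma)$ is closed under products. So does (e). In either case, Lemma 6.1 and Proposition 6.2 give (a). ∎

**Proof of the Corollary.** (1) A quasi-excellent ring has regular formal fibres, and each of its domain quotients has a nonempty open regular locus. So it satisfies (G).

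(2) Ferrand and Raynaud [FR, Remarque 3.2] constructed a one-dimensional noetherian local domain $R$ with a non-Gorenstein formal fibre. The ring $\Lambda$ in (d) is local and finite free over $R$, hence Cohen–Macaulay of dimension one. By Theorem A, $\underline{\mathrm{GProj}}\,\Lambda$ is not compactly generated.

(3) Apply Hochster's construction [H] to countably many copies of $k[t^3,t^4,t^5]$. It gives a one-dimensional noetherian domain $R$ with infinitely many maximal ideals. Its localizations at these ideals are non-Gorenstein and essentially of finite type over fields. No $R_f$ with $f\ne0$ is Gorenstein, so compact generation fails for the ring $\Lambda$ in (d). Every localization of $\Lambda$ at a prime is excellent, so (1) applies to it. ∎

## 7. Complement: the converse of Chen's Theorem 2.1

In this section $\omega$ is a self-orthogonal additive subcategory of an abelian category $\mathcal A$. As in [C], let $\mathcal X_\omega$ consist of the objects having an $\omega$-coresolution with all cycles in ${}^\perp\omega$. Define ${}_\omega\mathcal X$ dually, and put $\alpha=\mathcal X_\omega\cap{}_\omega\mathcal X$.

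Chen proves that the natural functor $\underline F:\underline\alpha\to D^b(\mathcal A)/K^b(\omega)$ is fully faithful, and he proves the "if" part of the next statement. The converse is well known when $\omega$ consists of the projective modules.

**Proposition 7.1.** *$\underline F$ is an equivalence if and only if every object of $\mathcal A$ has a finite resolution by objects of $\mathcal X_\omega$ and a finite coresolution by objects of ${}_\omega\mathcal X$.*

*Proof of "only if".* The class $\mathcal X_\omega$ is closed under extensions, summands and kernels of epimorphisms, and dually for ${}_\omega\mathcal X$ [AR, Proposition 5.1].

Ext groups between objects of $\alpha$ are the same in the exact category $\alpha$ as in $\mathcal A$, since both are computed by an $\omega$-resolution. So $D^b(\alpha)\to D^b(\mathcal A)$ is fully faithful. Its essential image is thick, because the bounded derived category of an idempotent complete exact category is idempotent complete [BS]. This image contains $\alpha$ and $K^b(\omega)$. If $\underline F$ is dense, it is therefore all of $D^b(\mathcal A)$.

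Thus any $X\in\mathcal A$ is isomorphic to a bounded complex $G$ over $\alpha$. The exact sequence $0\to Z^0G\to G^0\to\cdots\to G^n\to0$ shows that $Z^0G\in\mathcal X_\omega$. Hence
$$0\to G^{-m}\to\cdots\to G^{-1}\to Z^0G\to X\to0$$
is the required resolution. The coresolution is obtained dually. ∎
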